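\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RC}{\mathcal R_C}
\newcommand{\torp}{\mathrm{torp}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of the parametrized Gromov--Lawson construction]
{A short proof of the parametrized Gromov--Lawson construction
for surgery stable curvature conditions}
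\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of J.-B.~Korda\ss\ that, for a deformable
surgery stable curvature condition, prescribing a torpedo metric near a
submanifold of suitable codimension does not change the weak homotopy type of
the space of metrics. We stretch a metric $dr^2+g_r$ to $dr^2/(1-\psi(r))+g_r$
and allow $\psi$ to reach the value $1$. The functions $\psi$ that we use form a
convex set. This replaces both the bending of Gromov--Lawson curves and the
analysis of rotationally symmetric metrics. The proof also applies to models
near the submanifold that have no symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the
surgery theorem for spaces of metrics, in the general form due to
Korda\ss\ \cite{Kor}.

A curvature condition $C$ is an open $\mathrm O(n)$-invariant set of algebraic
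curvature operators. We write $\RC(M)$ for the space of complete metrics on
$M^n$ whose curvature lies in $C$ at every point. Let $N^k\subset M$ be a closed
submanifold, with possibly nontrivial normal bundle. Equip a tube around $N$
with a connection metric whose fibres are thin torpedoes, as in
\cite[\S2.4]{Kor}, and let $\RC^{\torp}(M)$ be the subspace of metrics that agree
with it on this tube. The definitions are recalled in \S\ref{sec:prelim}, and
the precise statement is Theorem~\ref{thm:main}.

\begin{mthm}[Korda\ss]\label{thm:A}
If $C$ is deformable and codimension $c$ surgery stable, and $n-k\ge c$, then
the inclusion $\RC^{\torp}(M)\hookrightarrow\RC(M)$ is a weak homotopy
equivalence.
\end{mthm}

For a single metric, the surgery theorem is due to Gromov--Lawson \cite{GL} and
Schoen--Yau \cite{SY} for positive scalar curvature, and to Hoelzel \cite{Hoe}
for surgery stable conditions. For positive scalar curvature and trivial normal
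bundle, Theorem~\ref{thm:A} is due to Chernysh \cite{Che} and Walsh \cite{Wal}.
A complete account was given by Ebert--Frenck \cite{EF}.

The proofs of the parametrized theorem that we know have two halves. The first
bends a plane curve in several stages, isotopes it back to a line, and uses the
resulting hypersurfaces in $M\times\R$ to make a family of metrics rotationally
symmetric near $N$. The second deforms all rotationally symmetric metrics into
torpedoes by a careful reparametrization of their warping functions
(\cite[\S3]{Che}, \cite[\S5]{Kor}).

We use a single operation instead. Near $N$ we write $g=dr^2+g_r$ and pass to
\[
  \frac{dr^2}{1-\psi(r)}+g_r .
\]
To leading order this adds $\frac{\psi}{r^2}S+\frac{\psi'}{2r}L$ to the curvature
operator, where $S$ and $L$ are fixed projections. This expression is linear in
$\psi$, so $C$ is preserved for a convex set of functions $\psi$. Moreover, the
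curvature formula remains meaningful for $\psi=1$. It then describes an
infinitely long neck, in which only the individual cross-sections matter. We
open such a neck close to $N$, install the model metric behind it, and slide the
neck outwards until the whole model has been drawn out. For metrics that were
standard from the start, convexity lets us place the neck outside the model,
which makes the deformation relative. Only in the last step do we make the necks
finite.

Neither symmetry nor deformability enters this argument. Call a metric
$h=dr^2+h_r$ on the normal bundle a \emph{cap} if it satisfies $C$ and is
cylindrical for $r\ge\bar r$. Call it \emph{stretchable} if the metrics
$\lambda^2dr^2+h_r$, $\lambda\ge1$, satisfy $C$ away from $N$, and each
cross-section $h_r$ satisfies $C$ after taking the product with a line.

\begin{mthm}\label{thm:B}
Let $C$ be codimension $c$ surgery stable and $n-k\ge c$. If a cap $h$ is joined
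to a stretchable cap by a smooth path of caps, then the subspace of metrics that
agree with $h$ on $\{r\le\bar r\}$ includes into $\RC(M)$ by a weak homotopy
equivalence.
\end{mthm}

\begin{mcor}\label{cor:C}
For positive scalar curvature and $n-k\ge3$, the conclusion of
Theorem~\ref{thm:B} holds for every cap whose cross-sections $h_r$ have positive
scalar curvature.
\end{mcor}

Several ingredients are old. For $\psi<1$ the stretched metric is the metric of
a Gromov--Lawson hypersurface with angle $\theta$, where $\psi=\sin^2\theta$.
The curvature formula, the estimate for small tubes and the averaging argument
in \S\ref{sec:prelim} are versions of results in \cite[\S2]{Hoe}. The linearity
in $\psi$ is familiar from the mass function of spherically symmetric metrics in
general relativity. That a long neck can carry any path of cross-sections goes
back to \cite{GL} and Gajer \cite{Gaj}, and Lemma~\ref{lem:move} is a form of the
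lifting argument behind Chernysh's fibration theorem, see
\cite[Theorem~1.1]{EF}. A different explicit construction of the bending, for
scalar curvature, was recently given by Frenck--Hanke--Hirsch \cite{FHH}. Our
contribution is to work with a convex set of functions $\psi$ that includes
infinite necks, and to use it in place of both halves of the earlier proofs. We
prove everything we need beyond textbook Riemannian geometry.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surgery stable curvature conditions}

Let $\mathcal C_B(\E^n)$ be the space of self-adjoint endomorphisms of
$\bigwedge^2\E^n$ that satisfy the Bianchi identity, with the Hilbert--Schmidt
norm. A \emph{curvature condition} is an open $\mathrm O(n)$-invariant subset
$C\subset\mathcal C_B(\E^n)$. A metric \emph{satisfies $C$} if its curvature
operator, written in any orthonormal frame, lies in $C$. Spaces of metrics carry
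the compact-open $C^\infty$-topology. A \emph{family} is a continuous map from a
compact space.

Let $S_m$ be the orthogonal projection onto $\bigwedge^2\E^m$. It is the
curvature operator of $\mathbb S^m\times\E^{n-m}$. Put $L_m=S_m-S_{m-1}$.

\begin{dfn}[\cite{Hoe,Kor}]
Let $3\le c\le n$. A curvature condition $C$ \emph{admits codimension $c$
surgeries} if there is a continuous function $\alpha\colon C\to(0,\infty)$ with
the following property. For each $R\in C$ there is an open convex
$\mathrm O(n)$-invariant cone $\Gamma\supset B_{\alpha(R)}(S_{c-1})$ with
$R+\Gamma\subset C$. If $c$ is minimal, $C$ is \emph{codimension $c$ surgery
stable}. It is \emph{deformable} if in addition $0\notin C$, and
$C+\lambda L_q\subset C$ and $\mu S_{q-1}\in C$ for all $q\ge c$, $\lambda\ge0$
and $\mu>0$.
\end{dfn}

From now on $C$ admits codimension $c$ surgeries and $q:=n-k\ge c$. We write
$S=S_{q-1}$ and $L=L_q$.

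\begin{lem}\label{lem:cone}
For each compact $\mathcal K\subset C$ there is $\eps_0>0$ such that
\[
  R+a(S+\theta L)+E\in C
\]
whenever $R\in\mathcal K$, $a\ge0$, $\theta\in[0,1]$ and $\|E\|\le\eps_0(1+a)$.
\end{lem}

\begin{proof}
For $m\ge c-1$, the average of $S_{c-1}$ over all permutations of the
coordinates of $\E^m$ is $\kappa S_m$ with $0<\kappa\le1$. So a convex invariant
cone that contains $B_\alpha(S_{c-1})$ also contains $B_\alpha(S_m)$. Taking
$m=q-1$ and $m=q$, we see that it contains $B_\alpha(S+\theta L)$.

Choose $\eps_0$ so that the closed $\eps_0$-neighbourhood of $\mathcal K$ lies in
$C$ and $\alpha>\eps_0$ on it. With $E'=E/(1+a)$, the operator in question is
$(R+E')+a(S+\theta L+E')$, which lies in $C$.
\end{proof}

\subsection{Adjusted metrics}

Let $M^n$ be a manifold without boundary and $N^k\subset M$ a closed
submanifold. Fix a bundle metric on the normal bundle $\nu N$ and a tubular map
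$\nu N\hookrightarrow M$, by which we regard $\nu N$ as an open subset of $M$.
Let $r$ be the fibre norm, $D(a)=\{r\le a\}$ and $\Sigma=\{r=1\}$. Thus
$\nu N\setminus N=(0,\infty)\times\Sigma$. We also fix a radius $\bar r>0$. All
our deformations will be supported in a compact tube, so they preserve
completeness.

Let $Z=r\partial_r$. A metric $g$ is \emph{adjusted} on $D(a)$ if
$g(Z,\cdot)=r\,dr$ there. Equivalently, $g=dr^2+g_r$ on $D(a)\setminus N$, with
metrics $g_r$ on $\Sigma$. This property is preserved under pointwise convex
combinations.

For adjusted $g$, let $A=\nabla\partial_r$ be the shape operator of the level
sets of $r$. Let $P$ and $V$ be the orthogonal projections onto $\partial_r$ and
onto the tangent spaces of the spheres in the fibres. We use orthonormal frames
in which $e_1,\dots,e_{q-1}$ span the image of $V$ and $e_q=\partial_r$. With
$(A\wedge B)(x\wedge y)=\frac12(Ax\wedge By+Bx\wedge Ay)$ we then have
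$V\wedge V=S$ and $2V\wedge P=L$.

The endomorphisms $\nabla Z=P+rA$ and $P+V$ are smooth across $N$, the second
being the orthogonal projection onto the tangent spaces of the fibres. They
agree along $N$. Indeed, there $\nabla Z$ is the projection onto the fibre along
$TN$, and it is self-adjoint because $Z$ is a gradient. Hence, uniformly in
families,
\begin{equation}\label{eq:shape}
  rA=V+O(r).
\end{equation}

The next lemma is the uniqueness of tubular neighbourhoods, compare
\cite[\S3]{EF}.

\begin{lem}\label{lem:adjust}
For a family of metrics $g_\xi$ on $M$ there are $r_1>0$ and a family of
isotopies $\Phi_{\xi,t}$, supported in $D(\bar r)$ and starting at $\id$, such
that $\Phi_{\xi,1}^*g_\xi$ is adjusted on $D(r_1)$. If $g_\xi$ is adjusted on
$D(\bar r)$, then $\Phi_{\xi,t}=\id$ for all $t$.
\end{lem}

\begin{proof}
Given a metric $g$ near $N$, project the fibres of $\nu N$ orthogonally to
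$TN^{\perp_g}$, and let $j_g$ be the isometric factor in the polar decomposition
of this isomorphism. Then $e_g=\exp_g\circ j_g$ embeds a small tube and fixes
$N$. By the Gauss lemma, $e_g^*g$ is adjusted. If $g$ is adjusted, then
$e_g=\id$.

Fix an adjusted metric $h$ on $\nu N$ and put $e_{\xi,t}=e_{(1-t)h+tg_\xi}$. The
velocity fields $(\partial_te_{\xi,t})\circ e_{\xi,t}^{-1}$ are defined on a
common tube. Multiply them by a cutoff function that is supported in this tube
and in $D(\bar r)$ and equals $1$ near $N$. Let $\Phi_{\xi,t}$ be the flow. It
agrees with $e_{\xi,t}$ on a smaller common tube. If $g_\xi$ is adjusted on
$D(\bar r)$, then so is $(1-t)h+tg_\xi$, and the field vanishes.
\end{proof}

\subsection{Stretched metrics}

For $g=dr^2+g_r$ and a function $\psi(r)<1$ put
\[
  g_\psi=g+\frac{\psi}{1-\psi}\,dr^2=\frac{dr^2}{1-\psi}+g_r .
\]
Replacing $\partial_r$ by $\sqrt{1-\psi}\,\partial_r$ turns an orthonormal frame
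of $g$ into one of $g_\psi$. Let $R$ be the curvature of $g$. Let $R^{[\psi]}$ be
obtained from it by multiplying every argument $\partial_r$ of the curvature
tensor by $\sqrt{1-\psi}$.

\begin{lem}
In this frame the curvature operator of $g_\psi$ is
\begin{equation}\label{eq:curv}
  R(g,\psi):=R^{[\psi]}+\psi\,A\wedge A+\psi'\,A\wedge P .
\end{equation}
\end{lem}

\begin{proof}
Put $w=1-\psi$. The level sets keep their metrics, and their shape operator
becomes $\sqrt wA$. By the Gauss equation, the tangential components change from
$R_{g_r}-A\wedge A$ to $R_{g_r}-wA\wedge A$. By the Codazzi equation, the
components with one normal argument are multiplied by $\sqrt w$. By the Riccati
equation, $R(\cdot,\partial_r)\partial_r=-\nabla_{\partial_r}A-A^2$ changes to
\[
  -\sqrt w\,\nabla_{\partial_r}(\sqrt wA)-wA^2
  =w\,R(\cdot,\partial_r)\partial_r+\tfrac12\psi'A. \qedhere
\]
\end{proof}

We take \eqref{eq:curv} as the definition of $R(g,\psi)$ for all smooth $\psi$
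with values in $[0,1]$. Three special cases will be used.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:neck} Where $\psi=1$ we have $\psi'=0$, and $R(g,\psi)$ is the
  curvature operator of the product $g_r+dt^2$. It depends only on the
  cross-section $g_r$ through the given point.
\item\label{S:cyl} Where $g_r$ is independent of $r$, we have $R(g,\psi)=R$ for
  every $\psi$.
\item\label{S:tip} If $\psi=\kappa r^2$ near $0$, then $g_\psi$ and $R(g,\psi)$
  are smooth across $N$. The last two terms of \eqref{eq:curv} add up to
  $\kappa\,\nabla Z\wedge\nabla Z$, so $R(g,\psi)=R+\kappa(S+L)$ on $N$.
\end{enumerate}

\begin{dfn}
A \emph{profile} is a smooth compactly supported function
$\psi\colon[0,\infty)\to[0,1]$ that is a constant multiple of $r^2$ near $0$. A
\emph{stretched metric} $(g,\psi)$ consists of a profile $\psi$ and a complete
metric $g$ on $M$ that is adjusted on a tube containing the support of
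$\psi(r)$. It \emph{satisfies $C$} if $R(g,\psi)\in C$ everywhere, where
$R(g,\psi)=R$ outside this support. In a family, the profiles are required to
have a common compact support and to be multiples of $r^2$ on a common
neighbourhood of $0$.
\end{dfn}

\begin{lem}\label{lem:finite}
If a family of stretched metrics $(g,\psi)$ satisfies $C$, then for small
$\eta>0$ the metrics $g_{(1-\eta)\psi}$ form a family in $\RC(M)$.
\end{lem}

\begin{proof}
Only a compact tube is affected. There $R(g,(1-\eta)\psi)$ is continuous in
$\eta\in[0,1]$, in the parameter and in the frame, and $C$ is open.
\end{proof}

\subsection{Caps and torpedo metrics}

\begin{dfn}
A \emph{cap} is an adjusted metric $h=dr^2+h_r$ on $\nu N$ that satisfies $C$ and
has $h_r=h_{\bar r}$ for $r\ge\bar r$. It is \emph{stretchable} if
$R(h,\psi)\in C$ on $\nu N\setminus N$ for every constant $\psi\in[0,1]$. We put
\[
  \RC(M;h)=\{g\in\RC(M)\mid g=h\text{ on }D(\bar r)\}.
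\]
\end{dfn}

Fix a \emph{torpedo function} $\beta$. This is a smooth odd function with
$\beta'(0)=1$ and $\beta'''(0)<0$ that is concave on $[0,\infty)$ and equals $1$
for large $r$. Put $\beta_\delta(r)=\delta\beta(r/\delta)$. The \emph{torpedo
metric} on $\R^q$ is $g^\delta_{\torp}=dr^2+\beta_\delta^2\,g_{\mathbb S^{q-1}}$.
A metric $g_N$ on $N$ and a metric connection $\omega$ on $\nu N$ determine the
\emph{connection metric}
\[
  h^\delta=g_N\oplus_\omega g^\delta_{\torp}.
\]
It equals $g^\delta_{\torp}$ on the fibres and $g_N$ on the horizontal spaces,
and these are orthogonal. It is adjusted, with
$A=(\beta_\delta'/\beta_\delta)V$.

The following scaling argument, compare \cite[Theorem~3.1]{Hoe}, is the only
step in the proof of Theorem~\ref{thm:A} that uses deformability.

\begin{lem}\label{lem:thin}
If $C$ is deformable, then $h^\delta$ is a stretchable cap for all small
$\delta$.
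\end{lem}

\begin{proof}
The curvature operator of $\E^k\times(\R^q,g^1_{\torp})$ is $\mu S+\lambda L$,
where $\mu=(1-\beta'^2)/\beta^2$ and $\lambda=-\beta''/\beta\ge0$. The function
$\mu$ is positive, is eventually constant, and tends to $-\beta'''(0)$ at $0$.
So $\mu\ge\mu_0$ for some $\mu_0>0$.

In a bundle chart, substitute $(y,v)=(y_0+\delta y',\delta v')$. This multiplies
the coefficients of the connection form by $\delta$. Hence $\delta^{-2}h^\delta$
converges to the above product as $\delta\to0$, smoothly on compact sets and
uniformly in $y_0$. Since the metrics are cylindrical for large $|v'|$, the
curvature of $h^\delta$ is $\delta^{-2}(\mu S+\lambda L+o(1))$ uniformly on
$\nu N$, with $\mu$ and $\lambda$ evaluated at $r/\delta$. For constant
$\psi\in[0,1]$, formula \eqref{eq:curv} gives
\[
  R(h^\delta,\psi)=aS+(1-\psi)\delta^{-2}\lambda L+E,\qquad
  a=\delta^{-2}\mu+\psi(\beta_\delta'/\beta_\delta)^2\ge\delta^{-2}\mu_0,
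\]
with $\|E\|=o(\delta^{-2})$ uniformly. For $\psi=0$ this also holds on $N$. By
Lemma~\ref{lem:cone} with $\mathcal K=\{S\}$, we have $aS+E\in C$ for small
$\delta$. Adding a nonnegative multiple of $L$ preserves $C$.
\end{proof}

\section{Main results}

\subsection{Main technical result}

Here is the precise form of Theorem~\ref{thm:A}.

\begin{thm}[{\cite[Theorem~3.1]{Kor}}]\label{thm:main}
Let $C$ be a deformable, codimension $c$ surgery stable curvature condition.
\begin{enumerate}
\item Let $N^k\subset M^n$ be a closed submanifold with $n-k\ge c$.
\item Fix a tubular map, a bundle metric and a metric connection $\omega$ for
  $\nu N$, and an arbitrary metric $g_N$ on $N$.
\item Let $(0,\delta_*)$ be any interval of radii $\delta$ for which $h^\delta$
  satisfies $C$. Fix $\delta$ in it, and fix $\bar r$ such that $\beta_\delta$ is
  constant on $[\bar r,\infty)$.
\end{enumerate}
Then the inclusion $\RC^{\torp}(M):=\RC(M;h^\delta)\hookrightarrow\RC(M)$ is a
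weak homotopy equivalence.
\end{thm}

Item (3) spells out the construction of the model metric in
\cite[\S\S2.3--2.4]{Kor}, to which the statement there refers. Such an interval
exists by Lemma~\ref{lem:thin}. See also Remark~\ref{rem:radius}.

The theorem follows from two propositions, which are proved in
\S\ref{sec:proof} and \S\ref{sec:paths}. Neither assumes that $C$ is deformable.

\begin{prop}\label{prop:stretch}
If $h$ is a stretchable cap, then $\RC(M;h)\hookrightarrow\RC(M)$ is a weak
homotopy equivalence.
\end{prop}

\begin{prop}\label{prop:path}
Let $h^s$, $s\in[0,1]$, be a smooth path of caps. Then
$\RC(M;h^0)\hookrightarrow\RC(M)$ is a weak homotopy equivalence if and only if
$\RC(M;h^1)\hookrightarrow\RC(M)$ is one.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:main}]
Theorem~\ref{thm:B} is the combination of the two propositions. In the situation
of Theorem~\ref{thm:main}, decreasing $\delta$ gives a smooth path of caps. By
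Lemma~\ref{lem:thin} it reaches a stretchable one.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Positive scalar curvature is an open convex cone containing $S_2$, so it admits
codimension $3$ surgeries. For constant $\psi$, formula \eqref{eq:curv} and the
Gauss equation give
\[
  \scal R(h,\psi)=(1-\psi)\scal(h)+\psi\scal(h_r).
\]
So $h$ is stretchable.
\end{proof}

\begin{rem}\label{rem:radius}
In two cases it suffices in Theorem~\ref{thm:main} that the single metric
$h^\delta$ satisfies $C$, because all thinner torpedoes then do so too. If
$\omega$ is flat, the curvature of $h^\delta$ is
$R_{g_N}+\delta^{-2}(\mu S+\lambda L)$, and decreasing $\delta$ adds nonnegative
multiples of $S$ and $L$. For positive scalar curvature and any $\omega$,
O'Neill's formula \cite[9.37]{Bes} gives
$\scal(h^\delta)=\scal(g_N)+\delta^{-2}\scal(g^1_{\torp})-\delta^2F$ at points
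with fixed $r/\delta$, where $F\ge0$ is independent of $\delta$. This increases
as $\delta$ decreases. For other conditions and curved $\omega$, we make no claim
about a radius $\delta$ lying above one at which $C$ fails. Such radii do not
arise in the construction of \cite[\S2.4]{Kor}.
\end{rem}

\section{Proof of Proposition~\ref{prop:stretch}}\label{sec:proof}

We first find a convex set of profiles that preserve $C$ near $N$. We then show
how to move a neck, and finally assemble the deformation.

\subsection{Admissible profiles}

Call a profile $\psi$ \emph{$\eps$-admissible} if
\begin{equation}\label{eq:adm}
  -\eps(\psi+r^2)\le r\psi'\le2\psi\qquad\text{on }[0,\eps].
\end{equation}
These profiles form a convex set that contains $0$.

\begin{lem}\label{lem:adm}
Let $\mathcal G$ be a family of adjusted metrics on $D(r_1)$ that satisfy $C$,
and let $h\in\mathcal G$. There are $0<\eps\le\min(1,r_1,\bar r)$ and $a_0>0$ such
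that, for every $g\in\mathcal G$ and every $\eps$-admissible $\psi$,
\begin{enumerate}[label=(\roman*)]
\item $R(g,\psi)\in C$ on $D(\eps)$;
\item $R((1-t)g+th,\psi)\in C$ for all $t\in[0,1]$, at all points of $D(\eps)$
  where $\psi/r^2\ge a_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal K\subset C$ be the compact set of curvature operators of the
metrics in $\mathcal G$, and take $\eps_0$ from Lemma~\ref{lem:cone}. The
following estimates are uniform over all metrics $(1-t)g+th$, and their
constants do not depend on $\eps$ or $\psi$.

We have $R^{[\psi]}=R+O(\psi)$. So \eqref{eq:shape} and \eqref{eq:curv} give
\[
  R(\,\cdot\,,\psi)=R+\frac{\psi}{r^2}\bigl(S+O(r)\bigr)
  +\frac{\psi'}{2r}\bigl(L+O(r)\bigr).
\]
Put $a=\psi/r^2$. By \eqref{eq:adm}, $-\eps(1+a)\le\psi'/2r\le a$. Write the
positive part of $\psi'/2r$ as $\theta a$ with $\theta\in[0,1]$, and treat the
negative part as an error. On $D(\eps)$ we obtain
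\[
  R(\,\cdot\,,\psi)=R+a(S+\theta L)+E,\qquad \|E\|\le K\eps(1+a),
\]
for a constant $K$. By \ref{S:tip} this also holds on $N$. Choose $\eps$ with
$K\eps\le\eps_0/2$.

In (i) we have $R\in\mathcal K$, so Lemma~\ref{lem:cone} applies. In (ii), $R$
lies within a bounded distance $K'$ of $\mathcal K$. We absorb the difference
into $E$, which is possible if $a\ge a_0:=2K'/\eps_0+1$.
\end{proof}

Fix a smooth concave function $f\colon[0,\infty)\to[0,1]$ with $f(x)=x$ for
$x\le\frac12$ and $f(x)=1$ for $x\ge2$. Then $0\le f'\le1$ and $xf'(x)\le f(x)$.
In particular, for any $b>0$ the function $f(r^2/b^2)$ satisfies the
inequalities \eqref{eq:adm} and equals $1$ for $r\ge2b$.

\begin{lem}\label{lem:profile}
Let $\eps>0$. For all small $b>0$ there is an $\eps$-admissible profile $\psi_0$,
supported in $[0,\eps)$, that equals $f(r^2/b^2)$ on $[0,4b]$.
\end{lem}

\begin{proof}
Let $\chi$ be a nonincreasing cutoff function that equals $1$ near $0$ and is
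supported in $[0,\eps)$. Put $u=\tau\chi(r)r^{-\eps}$, with $\tau>0$ so small
that
\[
  ru'+\eps u=\tau r^{1-\eps}\chi'\ge-\eps r^2 .
\]
Then
\[
  0\ge r\,(f\circ u)'\ge-\eps f'(u)(u+r^2)\ge-\eps\bigl(f(u)+r^2\bigr).
\]
Since $u\to\infty$ as $r\to0$, we have $f(u)=1$ on $(0,4b]$ for small $b$. Take
$\psi_0=f(r^2/b^2)f(u)$. Near each point one factor is identically $1$, and the
other satisfies \eqref{eq:adm}.
\end{proof}

\subsection{Moving a neck}

Fix a smooth compactly supported function $\zeta\colon[0,\infty)\to[0,1]$ with
$\zeta=1$ on $[0,\bar r+4]$ and $|\zeta'|<1/(\bar r+3)$. For
$0\le\ell\le\bar r+3$, the map $r\mapsto r+\ell\zeta(r)$ defines a diffeomorphism
\[
  \Theta_\ell\colon M\setminus N\to M\setminus D(\ell).
\]
It is the radial translation by $\ell$ on $D(\bar r+4)\setminus N$, and
$\Theta_0=\id$.

We first use it to insert a cylinder. For a cap $h$, a metric $g\in\RC(M;h)$ and
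$\ell\in[0,3]$, put
\begin{equation}\label{eq:insert}
  I_\ell g=
  \begin{cases}
    h&\text{on }D(\bar r+\ell),\\
    (\Theta_\ell)_*g&\text{elsewhere.}
  \end{cases}
\end{equation}
On $D(\bar r+\ell+1)$ this equals $h+(\Theta_\ell)_*(g-h)$, with the second term
extended by zero. So $I_\ell g$ is smooth and depends continuously on
$(h,g,\ell)$. It lies in $\RC(M;h)$, and $I_0g=g$.

The next lemma says that any deformation of the part behind a neck extends over
$M$.

\begin{lem}\label{lem:move}
Let $0<b\le1$. For $s\in[0,1]$, let $h^s$ be a cap, $\psi_s$ a profile and
$\rho_s\in(0,\bar r+1]$ a radius, all smooth in $s$, with $\rho_s$ nondecreasing.
Assume that $\psi_s=1$ on $[\rho_s,\rho_s+b]$ and that $R(h^s,\psi_s)\in C$ on
$D(\rho_s+b)$.

Let $(g_\xi,\varphi_\xi)$ be a family of stretched metrics satisfying $C$, with
profiles supported in $[0,\bar r+3]$. Assume that it agrees with $(h^s,\psi_s)$ on
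$D(\rho_s+b)$, where $s=s(\xi)$ is continuous. Then it has a homotopy through
stretched metrics satisfying $C$ which is constant where $s(\xi)=1$, and which at
time $t$ agrees with $(h^u,\psi_u)$ on $D(\rho_u)$, where $u=(1-t)s(\xi)+t$.
\end{lem}

\begin{proof}
Put $s=s(\xi)$ and $\ell=\rho_u-\rho_s$. Let $\chi\colon[0,b]\to[0,1]$ be smooth,
with $\chi=0$ on $[0,b/3]$ and $\chi=1$ on $[2b/3,b]$. Define the stretched
metric at time $t$ on three open sets.
\begin{itemize}
\item On $\{r<\rho_u+b/3\}$ take $(h^u,\psi_u)$.
\item For $r=\rho_u+x$ with $0<x<b$, take the profile $1$ and the metric
  \[
    dr^2+h^\sigma_{\rho_\sigma+x},\qquad \sigma=u+\chi(x)(s-u).
  \]
\item Outside $D(\rho_u+2b/3)$ take the push-forward of $(g_\xi,\varphi_\xi)$
  under $\Theta_\ell$.
\end{itemize}
The definitions agree on the overlaps. For $u=s$ they give back
$(g_\xi,\varphi_\xi)$. The first and third pieces satisfy $C$ by assumption,
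since $\Theta_\ell$ is a translation on the support of $\varphi_\xi$. Each
cross-section of the second piece is a cross-section of some $h^\sigma$ at a
radius where $\psi_\sigma=1$. So the second piece satisfies $C$ by \ref{S:neck}.
\end{proof}

\subsection{Constructing the deformation}

Let $h$ be a stretchable cap, and let
\[
  (B^l,\partial B^l)\to(\RC(M),\RC(M;h)),\qquad \xi\mapsto g_\xi,
\]
be a map from the closed unit ball, $l\ge0$. We must homotope it, as a map of
pairs, into $\RC(M;h)$.

\smallskip\noindent\emph{Step 0: Preparations.}
After a radial reparametrization of $B^l$ we have $g_\xi\in\RC(M;h)$ for
$|\xi|\ge\frac14$. Apply \eqref{eq:insert} to these metrics, with a length $\ell$
that grows from $0$ at $|\xi|=\frac14$ to $3$ for $|\xi|\ge\frac12$. Then apply
Lemma~\ref{lem:adjust}. We may therefore assume that all $g_\xi$ are adjusted on
some $D(r_1)$, and that
\[
  g_\xi=h\ \text{ on }D(\bar r+3)\qquad\text{for }|\xi|\ge\tfrac12 .
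\]
Take $\eps$ and $a_0$ from Lemma~\ref{lem:adm} for the family consisting of $h$
and the $g_\xi$. Take $\psi_0$ from Lemma~\ref{lem:profile}, with $b$ so small
that $4b<\eps$ and $(4b)^{-2}\ge a_0$. By \eqref{eq:adm}, $\psi_0/r^2$ is
nonincreasing on $[0,4b]$, so
\begin{equation}\label{eq:large}
  \psi_0/r^2\ge a_0\qquad\text{on }[0,4b].
\end{equation}

We need two more profiles. Let $\psi_1$ be supported in $[\bar r,\bar r+3]$ and
equal to $1$ on $[\bar r+1,\bar r+2]$. Let $\psi_*$ equal $f(r^2/b^2)$ on
$[0,\bar r+1]$ and $\psi_1$ on $[\bar r+1,\infty)$. Thus $\psi_0$ has a neck
$[2b,4b]$ near $N$, and $\psi_1$ has a neck outside $D(\bar r)$. The neck
$[2b,\bar r+2]$ of $\psi_*$ contains both. We claim that
\begin{equation}\label{eq:hull}
  R(h,\varphi)\in C\ \text{ on }\nu N\quad
  \text{for all $\varphi$ in the convex hull of }0,\psi_0,\psi_*,\psi_1 .
\end{equation}
Indeed, all four profiles are $\eps$-admissible, so Lemma~\ref{lem:adm}(i)
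applies on $D(\eps)$. All four are constant on $[\eps,\bar r]$, so there we use
that $h$ is stretchable. For $r\ge\bar r$ we use \ref{S:cyl}.

Now choose smooth paths $\psi_s$ and $\rho_s$, $s\in[0,1]$, as follows. For
$s\le\frac12$ let $\psi_s=\psi_0$ and $\rho_s=2b$. After that, first move $\psi_s$
along the segment from $\psi_0$ to $\psi_*$. Next increase $\rho_s$ from $2b$ to
$\bar r+1$. Finally move $\psi_s$ along the segment from $\psi_*$ to $\psi_1$.
Then $\psi_s=1$ on $[\rho_s,\rho_s+b]$ for all $s$.

\smallskip\noindent\emph{Step 1: Opening the necks.}
Consider the homotopy of stretched metrics
\[
  (g_\xi,\,t\psi_{|\xi|}),\qquad t\in[0,1].
\]
It satisfies $C$, by Lemma~\ref{lem:adm}(i) for $|\xi|\le\frac12$ and by
\eqref{eq:hull} for $|\xi|\ge\frac12$.

\smallskip\noindent\emph{Step 2: Installing $h$ behind the neck.}
Let $\chi(r)\in[0,1]$ be smooth, equal to $1$ on $[0,3b]$ and supported in
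$[0,4b)$. Continue with
\[
  \bigl(g_\xi+t\chi(r)(h-g_\xi),\ \psi_{|\xi|}\bigr),\qquad t\in[0,1].
\]
This is constant in $t$ for $|\xi|\ge\frac12$. So let $|\xi|\le\frac12$, where
the profile is $\psi_0$. On $D(3b)$ the metric is $(1-t)g_\xi+th$, so $C$ holds by
Lemma~\ref{lem:adm}(ii) and \eqref{eq:large}. For $3b\le r\le4b$ we have
$\psi_0=1$. By \ref{S:neck} we may then replace $t\chi(r)$ by the constant equal
to its value at the point in question, and the same lemma applies. Nothing
changes outside $D(4b)$.

\smallskip\noindent\emph{Step 3: Sliding the necks outwards.}
The stretched metric with parameter $\xi$ now agrees with $(h,\psi_s)$ on
$D(\rho_s+b)$, where $s=|\xi|$. By \eqref{eq:hull} we can apply
Lemma~\ref{lem:move} with $h^s=h$. The resulting homotopy is constant on
$\partial B^l$. At its end every member of the family agrees with $(h,\psi_1)$ on
$D(\bar r+1)$.

\smallskip\noindent\emph{Step 4: Making the necks finite.}
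Together, Steps 1--3 give a homotopy of stretched metrics satisfying $C$ that
starts at $(g_\xi,0)$. Recall that $\psi_1$ vanishes on $[0,\bar r]$. So this
homotopy agrees with $(h,0)$ on $D(\bar r)$ at all times if $\xi\in\partial B^l$,
and at the final time for all $\xi$. Replace each of its members $(g,\psi)$ by
$g_{(1-\eta)\psi}$, with one small $\eta>0$ as in Lemma~\ref{lem:finite}. This
changes nothing where $\psi=0$. We obtain a homotopy in $\RC(M)$ that starts at
$g_\xi$, keeps $\partial B^l$ in $\RC(M;h)$, and ends in $\RC(M;h)$. This proves
Proposition~\ref{prop:stretch}.\qed

\section{Paths of caps}\label{sec:paths}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let
\[
  \mathcal P=\{(s,g)\in[0,1]\times\RC(M)\mid g\in\RC(M;h^s)\},
\]
and let $\mathcal P_s$ be its fibre over $s$. The projection
$\mathcal P\to\RC(M)$ restricts on $\mathcal P_0$ and $\mathcal P_1$ to the two
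inclusions in question. So it suffices to show that $\mathcal P_0$ and
$\mathcal P_1$ include into $\mathcal P$ by weak homotopy equivalences. By
symmetry we need only treat $\mathcal P_1$.

Let $\xi\mapsto(s(\xi),g_\xi)$ be a map
$(B^l,\partial B^l)\to(\mathcal P,\mathcal P_1)$. Using \eqref{eq:insert}, we may
assume that $g_\xi=h^{s(\xi)}$ on $D(\bar r+3)$. Let $\psi_1$ be as in Step~0. By
\ref{S:cyl}, the homotopy $(g_\xi,t\psi_1)$ satisfies $C$. Follow it by the
homotopy of Lemma~\ref{lem:move} with $\psi_s=\psi_1$, $\rho_s=\bar r+1$ and
$b=1$, and apply Lemma~\ref{lem:finite}. All profiles vanish on $[0,\bar r]$.
Hence the resulting metrics, together with the parameter $u$ of
Lemma~\ref{lem:move}, form a homotopy in $\mathcal P$. It keeps $\partial B^l$ in
$\mathcal P_1$ and ends in $\mathcal P_1$.
\end{proof}

\end{document}
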